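# A short proof of the functional central limit theorems for interacting reinforced random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crimaldi, Dai Pra, Louis and Minelli proved functional central limit theorems for the convergence and synchronization of mean-field reinforced random walks. They also showed that the random common limit has no atoms in $(0,1)$. We derive all these results from one lemma, proved by tossing the coins of the model with a Brownian gambler's ruin. The proof uses no central limit theorem, tightness criterion or theory of stable convergence.

## 1. The theorem

Fix $N\ge1$, parameters $\alpha,\rho,q\in[0,1]$, and step sizes $r_k\in[0,1)$. Start from any random vector $(Z_0(j))_{j\le N}\in[0,1]^N$. Put
$$
Z_k=\frac1N\sum_{j=1}^N Z_k(j),\qquad p_k(j)=(1-\alpha)Z_k(j)+\alpha Z_k .
$$
Given the history $\mathcal F_k$ up to time $k$, toss independent coins $I_{k+1}(j)\in\{0,1\}$ with means $p_k(j)$, and set
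$$
Z_{k+1}(j)=(1-r_k)Z_k(j)+r_k\big(\rho I_{k+1}(j)+(1-\rho)q\big). \tag{1}
$$

We study two quantities $X_k$. To each we attach a number $a\in[0,1]$ and a vector $u\in\mathbb R^N$. Below, $\mathbf 1=(1,\dots,1)$ and $e_i$ is the $i$-th basis vector.

| $X_k$ | $a$ | $u$ | $\lVert u\rVert^2$ |
|---|---|---|---|
| $Z_k-q$ | $1-\rho$ | $\rho\mathbf 1/N$ | $\rho^2/N$ |
| $Z_k(i)-Z_k$ | $1-\rho(1-\alpha)$ | $\rho(e_i-\mathbf 1/N)$ | $\rho^2(1-1/N)$ |

Write $h(x)=x(1-x)$. The symbol $\Rightarrow$ denotes convergence in distribution, in the Skorokhod topology for processes.

**Theorem 1** (Crimaldi–Dai Pra–Louis–Minelli [1]). *Assume that $\rho(1-\alpha)<1$ and $k^\gamma r_k\to c>0$, where $\frac12<\gamma\le1$.*

**(A)** *All the walks $Z_k(j)$ converge almost surely to the same limit $Z$. If $\rho<1$, then $Z=q$.*

*In (B) and (C), $W$ is a standard Brownian motion independent of $Z$, and the convergence holds jointly with $Z$.*

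**(B)** *If $\rho=1$, then, with $\beta=2\gamma-1$,*
$$
\Big(t^{\beta}n^{\beta/2}(Z_{\lfloor nt\rfloor}-Z)\Big)_{t\ge0}
\Rightarrow
\Big(W\Big(\frac{c^2h(Z)}{N\beta}\,t^\beta\Big)\Big)_{t\ge0}.
$$

**(C)** *Take either row of the table. If $\gamma<1$ and $a>0$, then*
$$
\Big(n^{\gamma/2}e^{act}X_{\lfloor n+n^\gamma t\rfloor}\Big)_{t\ge0}
\Rightarrow
\Big(W\Big(\frac{c\|u\|^2h(Z)}{2a}\,e^{2act}\Big)\Big)_{t\ge0}.
$$
*If $\gamma=1$ and $2ac>1$, then*
$$
\Big(n^{1/2}(1+t)^{ac}X_{\lfloor n+nt\rfloor}\Big)_{t\ge0}
\Rightarrow
\Big(W\Big(\frac{c^2\|u\|^2h(Z)}{2ac-1}\,(1+t)^{2ac-1}\Big)\Big)_{t\ge0}.
$$

**(D)** *If $\rho=1$, then $P(Z=z)=0$ for every $z\in(0,1)$. If also $Eh(Z_0)>0$, then $P(Z\in\{0,1\})<1$.*

We follow the numbering of the February 2016 arXiv version of [1]. Parts (B) and (D) are its Theorem 2.5. Part (C) contains its Theorem 2.6 (second row, $\rho=1$), Theorem 2.8 (first row, $\rho<1$) and Theorem 2.9 (second row, $\rho<1$). Its Theorems 2.1 and 2.3 allow more general step sizes, and we prove them in that generality in Section 2. We do not need the assumptions in [1] that the initial state is exchangeable with mean $\frac12$.

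The variances displayed in Theorems 2.8(ii) and 2.9(ii) of that version omit the factor $\rho^2$. This is a misprint: the factor appears in the proof there, and for $\rho=0$ the dynamics has no noise.

### Previous work

For a single urn, functional limit theorems go back to Heyde [2] and Gouet [3], and Pemantle [4] studied atoms of the limit under time-dependent reinforcement. Synchronization and non-functional central limit theorems for interacting Pólya and Friedman urns are in [5, 6, 7].

Aletti, Crimaldi and Ghiglietti [8] extended the non-functional results of [1] to networks, and refer to the methods of [1] for functional versions. The recent functional limit theorems in [9, 10] concern related two-component models with step size of order $1/n$. The proof in [1] is the only proof of all of Theorem 1 that I know.

### What is new

The contribution is the proof. The following table shows what it replaces.

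| Step | Proof in [1] | Proof here |
|---|---|---|
| Synchronization | Robbins–Siegmund theorem and a lemma on recursions | Kronecker's lemma |
| Brownian limit with random variance | Durrett–Resnick theorem [11], quoted | Lemma 3, proved from gambler's ruin |
| Centring at the random limit $Z$ | An auxiliary martingale, convergence in a weighted path space, the Hájek–Rényi inequality, Barbour's transform, time inversion | The same lemma and Doob's inequality |
| No atoms | The almost sure conditional central limit theorem of [12] and a strong law from [6], both quoted, and the discrepancy metric | Part (B) and Cauchy–Schwarz |

Three observations make this possible.

1. When the coins are revealed one at a time, each increment takes two values. A whole weighted sum, including its infinite tail, can then be read off one Brownian path at exit times of intervals.
2. If this construction starts at a late time $m$, the random variance is already almost determined by $Z_m$, which is independent of the Brownian path.
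3. On an atom of $Z$, the rescaled error $Z_n-Z$ must tend to zero, by martingale orthogonality.

Embedding in Brownian motion is Skorokhod's idea [13]. See Hall [14] for its use with martingales and Zhang [15] for a single randomly reinforced urn. Invariance principles of the type of Lemma 3 are classical [11, 16]; the point is that the case needed here has a short direct proof. Deducing the absence of atoms from a *conditional* central limit theorem appears in [17]. From [1] I keep the linear recursion, its integrating factor, the variance recursion, the telescoping of variances and the use of dyadic blocks.

Two side propositions of [1], on fixation (2.2) and conditional convergence (5.1), are neither used nor reproved.

### Standard tools

We use martingale convergence, Doob's $L^2$ inequality, Kronecker's lemma, the strong Markov property of Brownian motion, and the following facts.

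**Gambler's ruin.** Let $b\ne0$ and $0<p<1$. Let $\tau$ be the first time a standard Brownian motion $W$ hits $\{b(1-p),-bp\}$. Then
$$
P\big(W(\tau)=b(1-p)\big)=p,\qquad E\tau=b^2h(p),\qquad E\tau^2\le Kb^4, \tag{2}
$$
where $K$ is an absolute constant. The equalities are optional stopping for $W(t)$ and $W(t)^2-t$. The inequality follows by scaling, since $\tau$ is at most the exit time from $(-|b|,|b|)$, which has exponential tails.

**Weak convergence** [18]. We use the portmanteau and continuous mapping theorems. All our limit processes are continuous, and Skorokhod convergence to a continuous path is locally uniform. So it suffices to work on compact intervals. There we may add errors that vanish uniformly in probability, and multiply by deterministic functions that tend uniformly to $1$.

We also use the approximation theorem [18, Theorem 3.2]. Suppose that $Y_n^\delta\Rightarrow Y^\delta$ for each $\delta>0$, that $Y^\delta\Rightarrow Y$ as $\delta\to0$, and that $\lim_{\delta\to0}\limsup_nP(d(Y_n,Y_n^\delta)>\varepsilon)=0$ for each $\varepsilon>0$. Then $Y_n\Rightarrow Y$.

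Throughout, $C$ denotes a constant that may change from line to line.

## 2. The recursion and almost sure convergence

For either row of the first table, put
$$
\xi_k=\sum_{j=1}^N u_j\big(I_{k+1}(j)-p_k(j)\big).
$$
Then $E[\xi_k\mid\mathcal F_k]=0$ and $E[\xi_k^2\mid\mathcal F_k]=\sum_j u_j^2h(p_k(j))\le1$.

The average of the $p_k(j)$ over $j$ is $Z_k$. Averaging (1) for the first row, and subtracting that average from (1) for the second, gives
$$
X_{k+1}=(1-ar_k)X_k+r_k\xi_k .
$$
Hence, with $\ell_n=\prod_{k<n}(1-ar_k)^{-1}$,
$$
\ell_nX_n=\ell_mX_m+\sum_{m\le k<n}\ell_{k+1}r_k\xi_k\qquad(m\le n). \tag{3}
$$

**Proposition 2.** *Let the step sizes $r_k\in[0,1)$ be arbitrary.*

1. *If $a>0$, $\sum r_k=\infty$ and $\sum r_k^2<\infty$, then $X_n\to0$ almost surely.*
2. *If $\rho=1$, then $Z_n$ converges almost surely to some $Z$. If also $\alpha>0$ and $Eh(Z_0)>0$, then $P(Z\in\{0,1\})=1$ if and only if $\sum r_k^2=\infty$.*

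*Proof.* 1. The series $\sum r_k\xi_k$ converges almost surely, since its partial sums form an $L^2$-bounded martingale. Also $\ell_n\uparrow\infty$. Divide (3), with $m=0$, by $\ell_n$ and apply Kronecker's lemma.

2. The first row has $a=0$, so $Z_n$ is a bounded martingale. With $x_k=Eh(Z_k)$,
$$
x_k-x_{k+1}=E(Z_{k+1}-Z_k)^2=\frac{r_k^2}{N}\,E\Big[\frac1N\sum_jh(p_k(j))\Big].
$$
Since $h$ is concave and nonnegative on $[0,1]$, the average in brackets lies between $\alpha h(Z_k)$ and $h(Z_k)$. Therefore
$$
x_0\prod_k\Big(1-\frac{r_k^2}{N}\Big)\le Eh(Z)\le x_0\prod_k\Big(1-\frac{\alpha r_k^2}{N}\Big).
$$
Finally, $Eh(Z)=0$ exactly when $Z\in\{0,1\}$ almost surely. ∎

This proves (A) and the second assertion of (D).

If $\rho=1$ and $\alpha=0$, each walk is itself a system with $N=1$, in which $\alpha$ plays no role. Part 2 then applies to each walk, with the necessary hypothesis $Eh(Z_0(i))>0$. This is the remaining case of Theorem 2.1 of [1].

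From now on we assume the hypotheses of Theorem 1. By (A), $p_k(j)\to Z$ almost surely, so bounded convergence gives
$$
\varepsilon_m:=\sup_{k\ge m}\max_j E\big|h(p_k(j))-h(Z_m)\big|\longrightarrow0. \tag{4}
$$

## 3. The key lemma

**Lemma 3.** *Let $J=[t_*,t^*]$ be a compact interval of $[0,\infty]$. Let $m_n\to\infty$ be integers, and let $k_n:J\to\{m_n,m_n+1,\dots,\infty\}$ be nondecreasing and right-continuous. Let $w_{n,k}$, for $m_n\le k<k_n(t^*)$, be real numbers such that*
$$
\sup_k|w_{n,k}|\to0,\qquad v_n(t):=\sum_{m_n\le k<k_n(t)}w_{n,k}^2\to v(t)\quad(t\in J),
$$
*where $v$ is finite and continuous on $J$. Put $S_n(t)=\sum_{m_n\le k<k_n(t)}w_{n,k}\xi_k$. Then, on $J$,*
$$
(Z,S_n)\Rightarrow\Big(Z,\ W\big(\|u\|^2h(Z)\,v(\cdot)\big)\Big),
$$
*where $W$ is a standard Brownian motion independent of $Z$.*

*Proof.* The claim concerns only laws, so we may construct the system differently for each $n$. Write $m=m_n$, and set $w_{n,k}=0$ for $k\ge k_n(t^*)$.

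**Tossing the coins.** Run the system up to time $m$, and take a Brownian motion $W$ independent of this initial piece. Toss the remaining coins $I_{k+1}(j)$, $k\ge m$, one at a time, in lexicographic order of $(k,j)$.

At the turn of $(k,j)$, the number $p=p_k(j)$ is already known. Put $b=w_{n,k}u_j$. Let $W$ run until it has moved from its current position by $b(1-p)$ or by $-bp$. Set $I_{k+1}(j)=1$ in the first case and $0$ in the second, and call the waiting time $\tau_{k,j}$. If $b\,h(p)=0$, toss the coin with fresh independent randomness instead, and set $\tau_{k,j}=0$.

Condition on everything generated before this turn. By the strong Markov property and (2), the coin has mean $p_k(j)$, and $\tau_{k,j}$ has mean $b^2h(p)$ and second moment at most $Kb^4$. Since $p_k(j)$ does not depend on the other coins of the same round, the system has the correct law.

During this turn $W$ moves by exactly $w_{n,k}u_j(I_{k+1}(j)-p_k(j))$. Thus
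$$
S_n(t)=W(\Theta_n(t)),\qquad \Theta_n(t):=\sum_{m\le k<k_n(t)}\sum_j\tau_{k,j}. \tag{5}
$$
This also holds when $k_n(t)=\infty$, because $W$ is continuous and $E\Theta_n(t)\le v_n(t)<\infty$ for large $n$.

**Reading the clock.** Put $\sigma_m^2=\|u\|^2h(Z_m)\le1$. The variables $\tau_{k,j}-w_{n,k}^2u_j^2h(p_k(j))$ are martingale differences, hence orthogonal. Together with (4), this gives
$$
E\big|\Theta_n(t)-\sigma_m^2v_n(t)\big|
\le\Big(K\sum_{k,j}w_{n,k}^4u_j^4\Big)^{1/2}+\varepsilon_mv_n(t)\longrightarrow0,
$$
since the double sum is at most $v_n(t^*)\sup_kw_{n,k}^2$. So $\Theta_n(t)-\sigma_m^2v(t)\to0$ in probability for each $t$.

Choose a finite grid in $J$, containing both endpoints, such that $v$ increases by at most $\varepsilon$ between neighbouring points. As $\Theta_n$ and $v$ are nondecreasing,
$$
\Delta_n:=\sup_J|\Theta_n-\sigma_m^2v|\le\varepsilon+\max_{\text{grid}}|\Theta_n-\sigma_m^2v| .
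$$
Hence $\Delta_n\to0$ in probability.

**Conclusion.** Let $\omega$ be the modulus of continuity of $W$ on $[0,v(t^*)+1]$. Its law does not depend on $n$. By (5), for $\eta>0$ and $0<\varepsilon<1$,
$$
P\Big(\sup_J|S_n-W(\sigma_m^2v)|>\eta\Big)\le P(\Delta_n>\varepsilon)+P(\omega(\varepsilon)>\eta).
$$
Letting $n\to\infty$ and then $\varepsilon\to0$ shows that the left side tends to zero. Also $Z-Z_m\to0$ in probability. We may therefore replace $(Z,S_n)$ by
$$
\Big(Z_m,\ W\big(\|u\|^2h(Z_m)\,v(\cdot)\big)\Big).
$$
This is a fixed continuous function of the pair $(Z_m,W)$. Its two components are independent by construction, and $Z_m\Rightarrow Z$. The lemma follows. ∎

## 4. Fluctuations around the random limit: proof of (B)

Let $\rho=1$ and use the first row, so that $Z_{k+1}-Z_k=r_k\xi_k$ and $\|u\|^2=1/N$. Let $Y_n$ and $Y$ be the processes on the left and right of (B). Since $r_k^2\sim c^2k^{-1-\beta}$,
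$$
\sum_{k\ge\lfloor x\rfloor}r_k^2\sim\frac{c^2}{\beta}\,x^{-\beta}\qquad(x\to\infty). \tag{6}
$$

**Away from zero.** Fix $0<\delta<T$. Apply Lemma 3 with
$$
J=[\delta,\infty],\qquad m_n=\lfloor n\delta\rfloor,\qquad k_n(t)=\lfloor nt\rfloor,\qquad w_{n,k}=n^{\beta/2}r_k .
$$
Here $\sup_k|w_{n,k}|=O(n^{-1/2})$, and (6) gives $v(t)=\frac{c^2}{\beta}(\delta^{-\beta}-t^{-\beta})$. Since
$$
Y_n(t)=t^\beta\big(S_n(t)-S_n(\infty)\big),
$$
the process $Y_n$ converges on $[\delta,T]$, jointly with $Z$. Given $Z$, the limit is a continuous centred Gaussian process whose covariance at $s\le t$ is
$$
(st)^\beta\,\frac{h(Z)}N\big(v(\infty)-v(t)\big)=\frac{c^2h(Z)}{N\beta}\,s^\beta .
$$
This is the conditional covariance of $Y$. Thus $(Z,Y_n)\Rightarrow(Z,Y)$ on $[\delta,T]$.

**Near zero.** Doob's inequality and (6) give
$$
\Big\|\sup_{k\ge\lfloor x\rfloor}|Z_k-Z|\Big\|_{L^2}\le3\,\|Z-Z_{\lfloor x\rfloor}\|_{L^2}\le Cx^{-\beta/2}. \tag{7}
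$$
This holds for all $x>0$, because $|Z_k-Z|\le1$. Cover $(0,\delta]$ by the intervals $[t_j,2t_j]$, where $t_j=2^{-j}\delta$ and $j\ge1$. Since $Y_n(0)=0$,
$$
\Big\|\sup_{t\le\delta}|Y_n(t)|\Big\|_{L^2}
\le C\sum_{j\ge1}(2t_j)^\beta n^{\beta/2}(nt_j)^{-\beta/2}\le C\delta^{\beta/2},
$$
with $C$ independent of $n$ and $\delta$. The process $Y$ is continuous at $0$. The approximation theorem, with $Y_n^\delta(t)=Y_n(t\vee\delta)$ and $Y^\delta(t)=Y(t\vee\delta)$, now gives $(Z,Y_n)\Rightarrow(Z,Y)$ on $[0,T]$. ∎

## 5. No atoms: proof of (D)

Let $\rho=1$ and fix $z\in(0,1)$. Put $A=\{Z=z\}$ and
$$
U_n=Y_n(1)=n^{\beta/2}(Z_n-Z).
$$
Then $E[U_n\mid\mathcal F_n]=0$, and $\|U_n\|_{L^2}\le C$ by (7).

On $A$, the sign of $U_n$ equals the $\mathcal F_n$-measurable variable $s_n=\operatorname{sgn}(Z_n-z)$. By orthogonality, Cauchy–Schwarz and martingale convergence,
$$
E\big[|U_n|1_A\big]
=E\Big[s_nU_n\big(1_A-P(A\mid\mathcal F_n)\big)\Big]
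\le C\,\big\|1_A-P(A\mid\mathcal F_n)\big\|_{L^2}\longrightarrow0 .
$$
By (B) and the portmanteau theorem for the closed set $\{z\}\times[-1,1]$,
$$
P(A)=\lim_nP(Z=z,\ |U_n|\le1)
\le P(A)\;P\Big(\Big|W\Big(\frac{c^2h(z)}{N\beta}\Big)\Big|\le1\Big).
$$
The last factor is less than $1$, because $h(z)>0$. Hence $P(A)=0$. The other assertion of (D) was proved in Section 2. ∎

## 6. The contracting cases: proof of (C)

Fix $T>0$. Put $k_n(t)=\lfloor n+n^\gamma t\rfloor$ and $g_k=\ell_k^2k^{-\gamma}$, and define
$$
(\kappa,\varphi(t))=
\begin{cases}
(2ac,\ t)&\text{if }\gamma<1,\\
(2ac-1,\ \log(1+t))&\text{if }\gamma=1.
\end{cases}
$$
The hypothesis of (C) is $\kappa>0$. In both cases the claim reads
$$
n^{\gamma/2}e^{ac\varphi(t)}X_{k_n(t)}\Rightarrow W\Big(\|u\|^2h(Z)\,\frac{c^2}{\kappa}e^{\kappa\varphi(t)}\Big), \tag{8}
$$
as processes in $t$, jointly with $Z$.

**The weights.** From the definitions,
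$$
\log\frac{\ell_{k+1}}{\ell_k}\sim ac\,k^{-\gamma},\qquad
\log\frac{g_{k+1}}{g_k}=-2\log(1-ar_k)-\gamma\log\Big(1+\frac1k\Big)\sim\kappa k^{-\gamma}. \tag{9}
$$
Moreover, $\sum_{n\le k<k_n(t)}k^{-\gamma}\to\varphi(t)$ uniformly on $[0,T]$. For $\gamma=1$ this is a harmonic sum. For $\gamma<1$ it has $\lfloor n^\gamma t\rfloor$ terms, each equal to $n^{-\gamma}(1+o(1))$ uniformly. Summing (9) therefore gives, uniformly on $[0,T]$,
$$
\frac{\ell_{k_n(t)}}{\ell_n}\to e^{ac\varphi(t)},\qquad \frac{g_{k_n(t)}}{g_n}\to e^{\kappa\varphi(t)}. \tag{10}
$$
By (9), $g_k$ is eventually increasing and tends to infinity, and
$$
\ell_{k+1}^2r_k^2\sim c^2k^{-\gamma}g_{k+1}\sim\frac{c^2}{\kappa}(g_{k+1}-g_k). \tag{11}
$$

**Applying the lemma.** Choose $m=m_n\le n$ tending to infinity so slowly that $\ell_m^2/g_n\to0$. Then also $g_m/g_n\to0$. Take $J=[0,T]$ and
$$
w_{n,k}=\frac{\ell_{k+1}r_k}{\sqrt{g_n}}\qquad(m\le k<k_n(T)).
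$$
By (10) and (11),
$$
\sup_kw_{n,k}^2\le Cm^{-\gamma}\,\frac{g_{k_n(T)}}{g_n}\to0,\qquad
v_n(t)\sim\frac{c^2}{\kappa}\,\frac{g_{k_n(t)}-g_m}{g_n}\to\frac{c^2}{\kappa}e^{\kappa\varphi(t)}.
$$
By Lemma 3, $S_n$ converges, jointly with $Z$, to the right side of (8). Dividing (3) by $\sqrt{g_n}=\ell_nn^{-\gamma/2}$ gives
$$
n^{\gamma/2}\,\frac{\ell_{k_n(t)}}{\ell_n}\,X_{k_n(t)}=\frac{\ell_m}{\sqrt{g_n}}X_m+S_n(t).
$$
The first term on the right tends to zero, since $|X_m|\le1$. By (10), we may replace $\ell_{k_n(t)}/\ell_n$ by $e^{ac\varphi(t)}$. This proves (8) and completes the proof of Theorem 1. ∎
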